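\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Divisorial neighborhoods without a DuVal section]{3-fold divisorial extremal neighborhoods over compound DuVal singularities without a DuVal section through the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a smooth curve through a Gorenstein terminal 3-fold point $P\in X$. Tziolas classified the terminal divisorial extractions of $\Gamma$ when the general hyperplane section $S$ containing $\Gamma$ is DuVal of type $E_6$ or $E_7$. We remove the DuVal hypothesis and give a necessary and sufficient condition for $\Gamma$ to have an extraction with canonical singularities. The new extractions are weighted blow ups of index $2,3,4,5$ or $6$, and all five values occur. We also show that every compound DuVal type other than $cA_n$ includes a singularity with a smooth curve that has no extraction at all.
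\end{abstract}

\maketitle

\section{Introduction}

A link of the Sarkisov program~\cite{Cor95} often begins by extracting a divisor from a curve $\Gamma$ in a given 3-fold $X$. One must then decide whether the extraction exists and which singularities it has. Both questions are local on $X$. In this paper $P\in X$ is a Gorenstein terminal germ and $\Gamma$ is a smooth curve through $P$. The extraction of $\Gamma$ is the divisorial extremal neighborhood $f\colon Y\to X$, in the sense of~\cite{KM92}, that agrees with the blow up of $\Gamma$ away from $P$.

Earlier work is organized by the general hyperplane section $S$ of $X$ containing $\Gamma$. Tziolas showed that if $S$ is DuVal, then $Y$ exists and is canonical~\cite{Tzi03}. He went on to determine when it is terminal. The last two cases, $E_7$ and $E_6$, are treated in~\cite{Tzi10}. There a terminal $Y$ has index $2$ and $3$ respectively, and the birational transform $S_Y$ is isomorphic to $S$. Chen, Chen and Chen~\cite{CCC24} later classified the terminal extractions as weighted blow ups, with no assumption on $S$, and deduced that none exists unless $S$ is DuVal. Singular curves in a smooth 3-fold were studied by Ducat~\cite{Duc16}. When $S$ is not DuVal, these results say neither whether $Y$ exists nor when it is canonical.

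Theorem~\ref{main} treats the $E_7$ case, the $E_6$ case and all non-DuVal cases together. Its main invariant is the least positive integer $r$ such that some Cartier divisor has multiplicity $r$ both at $P$ and along $\Gamma$. The theorem decides, from $r$ and the equation of $X$, whether a canonical extraction exists. If it does, then $2\le r\le 6$, the index of $Y$ is $r$, $S_Y\cong S$, and $f$ is a weighted blow up whose weights depend only on $r$. The neighborhoods of~\cite{Tzi10} are the terminal ones on this list. Together with~\cite{Tzi03}, this settles the existence of a canonical extraction for every smooth curve in a Gorenstein terminal 3-fold.

One would like $Y$ always to exist once worse singularities are allowed. Theorem~\ref{none} shows that this fails for every type $cD_n$ and $cE_n$, starting with $cD_4$. It also gives a family of smooth curves on one $cD_6$ singularity whose extraction exists exactly when the parameter is a root of unity, and is then log canonical. So no algebraic condition on the coefficients decides existence in the log canonical category. We do not classify the extractions that are log terminal but not canonical.

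Several ideas come from earlier work. Lemma~\ref{construct} is a form of Huneke's criterion~\cite{Hun87}. The bound $r\le6$ rests on Kawakita's index theorem~\cite{Ka15}. Our test for canonical singularities uses results of Kawakita and Yamamoto on contractions to points. Section 5 adapts the negative curve method of Cutkosky~\cite{Cut91}, and its first family of examples is analogous to the singular monomial curves of Goto, Nishida and Watanabe~\cite{GNW94}.

\section{Construction of contractions.}

We work with complex analytic germs. By finite determinacy the pair $\Gamma\subset X$ is algebraic, so results on varieties apply to it. Let $(R,\fm)$ be the local ring of $X$ at $P$ and $I$ the ideal of $\Gamma$. Let $\nu$ be the order of vanishing at the generic point of $\Gamma$, and put $I^{(n)}=\{g\in R:\nu(g)\ge n\}$. We identify a prime divisor over $X$ with its valuation $w$, and write $a(w,X)$ for its discrepancy. The letter $z$ denotes a function that restricts to a local parameter on $\Gamma$.

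\begin{definition}
An \emph{extraction} of $\Gamma$ is a projective birational morphism $f\colon Y\to X$ from a normal 3-fold with the following properties. Over $X\setminus P$ it is the blow up of $\Gamma$. It has only one exceptional divisor $E$, and $-E$ is $\mathbb{Q}$-Cartier and $f$-ample.
\end{definition}

If it exists, then $Y=\operatorname{Proj}\bigoplus I^{(n)}$ and $K_Y=f^*K_X+E$. For sufficiently divisible $n$ we have
\begin{equation}\label{disc0}
a(w,Y)=a(w,X)-w(I^{(n)})/n .
\end{equation}
Moreover, $Y$ is canonical if and only if $a(w,Y)\ge 0$ for all $w$ with center $P$.

\begin{lemma}\label{construct}
Let $g\in I$ and $h\in I^{(n)}$, and suppose that $\dim_\CC R/(g,h,z)\le n$. Then $\nu(g)=1$, the extraction exists, and $nE$ is Cartier. The surface $\dv(g)-E$ is finite over $X$, and
\begin{equation}\label{disc}
a(w,Y)=a(w,X)-\min\{w(I),\,w(h)/n\}.
\end{equation}
\end{lemma}

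\begin{proof}
The sequence $g,h,z$ is regular, so $R/(g,h)$ is a free $\CC\{z\}$-module of rank at most $n$. The component $\Gamma$ of the curve $g=h=0$ contributes at least $\nu(g)\nu(h)\ge n$ to this rank. Hence $\Gamma$ is the only component, $\nu(g)=1$, $\nu(h)=n$, and the leading forms of $g$ and $h$ at the generic point of $\Gamma$ are coprime.

Let $Y$ be the normalized blow up of $(g^n,h)$. Over $X\setminus P$ it is the blow up of $\Gamma$, and its fibers have dimension at most one. So it is the extraction, and $(g^n,h)\sheaf_Y=\sheaf_Y(-nE)$. This gives~\eqref{disc}, since $w(E)\le w(I)\le w(g)$. Finally, $\dv(g)-E$ is disjoint from the $f$-ample effective divisor $\dv(h)-nE$, so it contains no contracted curve.
\end{proof}

\begin{lemma}\label{flat}
In Lemma~\ref{construct}, suppose that $Y$ is canonical. Then $R/(I^{(k)},g)$ is a free $\CC\{z\}$-module of rank $k$ for every $k\ge1$.
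\end{lemma}

\begin{proof}
Multiplication by $g$ gives an exact sequence
\[
0\to\sheaf_Y(-(k-1)E)\to\sheaf_Y(-kE)\to\mathcal{Q}\to0,
\]
where $\mathcal Q$ is supported on $\dv(g)-E$. The first two sheaves are Cohen--Macaulay~\cite[Corollary 5.25]{KM98}. So $\mathcal Q$ has depth $2$, and so does its finite direct image $f_*\mathcal Q$. Since $-(k-1)E\sim K_Y-kE$, Kawamata--Viehweg vanishing gives
\[
f_*\mathcal Q=I^{(k)}/gI^{(k-1)}=I^{(k)}\cdot R/(g).
\]
Therefore $R/(I^{(k)},g)$ has positive depth. It is supported on $\Gamma$ and has length $k$ at the generic point.
\end{proof}

\section{Normal Forms.}

By Bertini's theorem $S$ is smooth away from $P$, and hence normal. If $X$ is smooth, so is $S$. If the quadratic part of the equation of $X$ has rank at least $2$, the same holds on a general hyperplane containing the tangent line of $\Gamma$, and $S$ is of type $A_n$.

Until the end of Section 4 we assume that \emph{$S$ is singular and not of type $A_n$ or $D_n$.} The quadratic part then has rank $1$, and we can choose coordinates such that
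\begin{equation}\label{eq}
X=\{x^2=\Phi(y,t,z)\},\qquad \Gamma=\{y=t=x-\gamma(z)=0\}.
\end{equation}
Here $\mult_0\Phi=3$, because $X$ is compound DuVal (cDV). Write
\[
\Phi=\gamma^2+\varphi_1+\varphi_2+\cdots,
\]
where $\varphi_i$ is a form of degree $i$ in $y,t$ with coefficients in $\CC\{z\}$. We write $\ord$ for the order in $z$, and a bar for restriction to $z=0$. We denote by $\wt$ the weighted order with $\wt(y,t,z)=(2,2,1)$. Everything below holds in any coordinates of the form~\eqref{eq}.

\begin{proposition}\label{forms}
The cubic part $c$ of $\Phi$ involves only $y$ and $t$. Exactly one of the following holds.
\begin{enumerate}
\item $\ord\gamma=2$, and $S$ is of type $E_6$.
\item $\ord\gamma\ge3$, $\ord\varphi_1=3$, and $S$ is of type $E_7$.
\item $\wt\Phi=6$, and $S$ is not DuVal.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\ord\gamma\ge2$, so $z^3$ does not appear in $c$. The surface $S$ is given by $t=\alpha y+\beta(x-\gamma)$ with $\alpha,\beta$ general. After completing the square in $x$, its cubic term is $c(y,\alpha y,z)$, which is nonzero and divisible by $y$. If this term involved $z$ it would not be a cube, and $S$ would be of type $D_n$.

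The only monomials of weight less than $6$ that can now appear in $\Phi$ are $z^4$, $z^5$, $yz^3$ and $tz^3$. The first two appear only if $\ord\gamma=2$. In that case the equation of $S$ has leading monomials $x^2,y^3,z^4$ for the weights $(6,4,3)$ on $(x,y,z)$. In case (2) it has leading monomials $x^2,y^3,yz^3$ for the weights $(9,6,4)$. In the remaining case it has weight $6$ for $(3,2,1)$, so $S$ is not DuVal.
\end{proof}

\begin{definition}
Let $n\geq 1$. A function $h\in I^{(n)}$ is \emph{equimultiple of order $n$} if the surface $\{h=0\}\subset X$ has multiplicity $n$ at $P$. We let $r$ be the least order of an equimultiple function, and put $r=\infty$ if there is none.
\end{definition}

Every $h\in R$ is uniquely of the form $A+Bx$ with $A,B\in\CC\{y,t,z\}$. Its norm is $N(h)=A^2-\Phi B^2$.

\begin{lemma}\label{norm}
Let $h=A+Bx\in I^{(n)}$. Then $N(h)\in(y,t)^n$ and $\mult_P\{h=0\}\ge n$. The function $h$ is equimultiple of order $n$ if and only if
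\begin{equation}\label{equi}
\mult_0\overline{N(h)}=\min\{2\mult_0\bar A,\ 3+2\mult_0\bar B\}
\end{equation}
is equal to $n$.
\end{lemma}

\begin{proof}
If $\gamma\ne0$, the double cover $X\to\CC^3$ is \'etale at the generic point of $\Gamma$, and the first claim is clear. If $\gamma=0$, it is ramified there along a smooth surface. Then $\nu(N(h))\ge2n$, and on $\CC\{y,t,z\}$ the valuation $\nu$ is at most twice the $(y,t)$-adic order. So again $N(h)\in(y,t)^n$.

Since $x$ is integral over the ideal $(y,t,z)$, we can compute $\mult_P\{h=0\}$ with two general linear forms in $y,t,z$. It therefore equals $\mult_0N(h)$. The remaining claims follow. The equality in~\eqref{equi} holds because the two numbers on the right have different parities.
\end{proof}

If $h$ is equimultiple of order $n$, we denote by $N_h(y,t)$ the degree $n$ part of $\overline{N(h)}$. If $\varphi_1\neq0$, we denote by $\lambda(y,t)$ the coefficient of the lowest power of $z$ in $\varphi_1$. If $\gamma\ne0$, the expansion of $x$ along $\Gamma$ is
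\[
\xi=\sqrt{\Phi}=\gamma+\xi_1+\xi_2+\cdots,\qquad
\xi_1=\frac{\varphi_1}{2\gamma},\quad \xi_2=\frac{\varphi_2-\xi_1^2}{2\gamma},\ \dots
\]
Here $\xi_i$ is a form of degree $i$ in $y,t$ whose coefficients are meromorphic in $z$.

\begin{proposition}\label{compute}
\begin{enumerate}
\item We have $r=2$ if and only if $\ord\varphi_1\le\ord\gamma$. In that case some equimultiple $h$ of order $2$ has $N_h=\lambda^2$. Otherwise $r\ge 3$, $\gamma\neq0$ and $x\in(z)+I^{(2)}$.
\item Suppose that $r\ne2$. Then $r$ is the least $n$ for which the congruence
\[
A+B\xi\equiv0\pmod{(y,t)^n}
\]
has a holomorphic solution $A,B$ such that~\eqref{equi} equals $n$. In particular, $r=3$ if and only if $\xi_2$ has no pole.
\item If $S$ is of type $E_7$ then $r=2$. If $S$ is of type $E_6$ then $r=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{equi}, $r\ge2$. Let $m=\min\{\ord\gamma,\ord\varphi_1\}$, which is finite because $X$ is smooth at the generic point of $\Gamma$. Put
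\[
h=z^{-m}\bigl(2\gamma(x-\gamma)-\varphi_1\bigr).
\]
The $\CC\{z\}$-module $I/I^2$ has generators $x-\gamma,y,t$ and the single relation $z^mh$. Hence $I^{(2)}=(h)+I^2$. If $m=\ord\varphi_1$, then $h$ is equimultiple with $N_h=\lambda^2$. Otherwise $\bar h$ is a nonzero constant times $x$, and by~\eqref{equi} there is no equimultiple function of order $2$. This proves (1).

The congruence in (2) says that $A+Bx\in I^{(n)}$. For $n=3$ the condition on~\eqref{equi} says that $B$ is a unit. Such a solution exists exactly when $\xi_1$ and $\xi_2$ are holomorphic, and $\xi_1$ is holomorphic by (1).

For $E_7$ apply (1). For $E_6$ we have $\ord\gamma=2$, $\ord\varphi_1\ge3$ and $\ord\varphi_2\ge2$, so $\xi_2$ is holomorphic.
\end{proof}

For fixed $n$ the condition in (2) involves finitely many coefficients of $B$. So the inequality $r\le6$ is decided by finite dimensional linear algebra.

Suppose now that $S$ is not DuVal. Let $\Phi_k$ be the part of $\Phi$ of weight $k$. We call a nonzero linear form $\ell(y,t)$ \emph{degenerate} if
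\[
\ell^2\mid\Phi_6\quad\text{and}\quad\ell\mid\Phi_7 .
\]
Then $\ell^2\mid c$, so there is at most one such form up to a scalar.

The substitution $(x,y,t)\mapsto(z^3x,z^2y,z^2t)$ defines a chart $\pi\colon X_1\to X$ of a weighted blow up:
\[
X_1=\{x^2=\Phi^*\},\qquad \Phi^*=z^{-6}\Phi(z^2y,z^2t,z)=C_0(y,t)+zC_1(y,t)+\cdots .
\]
The polynomial $C_0=\Phi_6(y,t,1)$ has degree $3$, and $C_1=\Phi_7(y,t,1)$ has degree at most $3$. Hence $F=\{z=0\}\subset X_1$ is reduced and irreducible. Since $X_1\setminus F$ is smooth, $X_1$ is normal. Pulling back $dy\wedge dt\wedge dz/x$ gives
\begin{equation}\label{KX1}
K_{X_1}=\pi^*K_X+F .
\end{equation}
Let $v$ be the valuation of $F$. It is invariant under $x\mapsto -x$, so $2v(h)=\wt N(h)$. Lemma~\ref{norm} now shows that for $h\in I^{(n)}$,
\begin{equation}\label{key}
v(h)\ge n,\quad\text{with equality if and only if $h$ is equimultiple of order $n$.}
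\end{equation}

\section{The Canonical Case.}

\begin{theorem}\label{main}
Let $\Gamma$ be a smooth curve through a Gorenstein terminal 3-fold point $P\in X$. Suppose that the general hyperplane section $S$ containing $\Gamma$ is singular and not of type $A_n$ or $D_n$. Then $\Gamma$ has an extraction $f\colon Y\to X$ with canonical singularities if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $S$ is of type $E_7$ or $E_6$.
\item[(b)] $S$ is not DuVal, $r\le6$, and there is no degenerate form.
\item[(c)] $S$ is not DuVal, $r=2$, there is a degenerate form not proportional to $\lambda$, and the origin is a (possibly nonisolated) cDV point of $X_1$.
\end{enumerate}
In these cases the following hold.
\begin{enumerate}
\item $S_Y\cong S$.
\item The point $Q\in S_Y$ over $P$ is the only non-Gorenstein point of $Y$, and its index is $r$.
\item For a suitable embedding of $X$, the morphism $f$ is the weighted blow up with weights
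\[
(0,1,1,2),\ \ (0,1,1,3),\ \ (0,1,1,2,4),\ \ (0,1,1,2,3,5),\ \ (0,1,1,2,3,4,6)
\]
for $r=2,3,4,5,6$ respectively.
\item In cases \textup{(b)} and \textup{(c)}, $Q$ is the center of a divisor of discrepancy $0$.
\end{enumerate}
Each of the values $r=2,\dots,6$ occurs in case \textup{(b)}.
\end{theorem}

By (4), a terminal $Y$ occurs only in case (a). This agrees with~\cite{CCC24}, and the terminal members of (a) are those of~\cite{Tzi10}. We give examples first and prove the theorem in subsection 4.1.

\begin{example}
Let $\Gamma$ be the $z$-axis and $m\ge3$. On both $x^2=y^3+t^5+yz^m$ and $x^2=y^3+t^5+tz^m$ we have $r=2$. On the first, $\lambda=y$ is degenerate for $m\ge5$, so $Y$ is canonical exactly for $m\le4$. On the second, $\lambda=t$, and $y$ is degenerate for $m\ge6$. There $X_1$ is $x^2=y^3+tz^{m-4}+z^4t^5$, so $Y$ is canonical exactly for $m\le8$.
\end{example}

\begin{example}\label{all}
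The singularities $x^2=y^3+t^3+yz^4$ and $x^2=y^3+t^3+z^6$, with $\gamma=0$ and $\gamma=z^3$, are in case (b) with $r=2$ and $r=3$.

The other three examples are modelled on Tate's normal form for an elliptic curve with a torsion point. Put $u=zx+yt$ and $u'=zu+tx$, and let $\Gamma$ be the $z$-axis.
\[
\begin{array}{c|l|l|l|l}
n&\text{equation of }X&h&\text{identity on }X&\bar h\\ \hline
4&x^2+(z^2+y+t)u&u&(z^2+y+t)h=-x^2&yt\\
5&x^2-yu+zu'&u'&(y-z^2)h=xu&tx\\
6&x^2+(t-y)u+zu'&tu+zu'&(y-z^2)h=u^2&yt^2
\end{array}
\]
The last two identities follow from $xu-yu'=z(x^2-yu)$. Each equation gives $\nu(x)=2$ and $\nu(u)\ge3$. Hence $h\in I^{(n)}$, and $h$ is equimultiple by~\eqref{equi}.

Now add $\alpha y^6+\beta t^6$ to the equation, with $\alpha,\beta$ general. The singularity is then isolated by Bertini's theorem. The expansion of $x$ along $\Gamma$ does not change below degree $6$, so $h$ is still equimultiple of order $n$.

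After completing the square we have $\wt\Phi=6$ and $\gamma=z^3/2$. So $z^6$ appears in $\Phi_6$, there is no degenerate form, and we are in case (b). The index $r$ divides $n$ by Lemma~\ref{construct}. Finally $\ord\varphi_1\ge4$ and $\xi_2=-yt/z$, so $r\ge4$ by Proposition~\ref{compute}. Thus $r=n$.
\end{example}

\subsection{Proof of Theorem~\ref{main}}

We use the following published results.

\begin{enumerate}
\item[(A)] If a canonical 3-fold point is the center of a divisor of discrepancy $0$, then its index is at most $6$~\cite[Theorem 1.1]{Ka15}.
\item[(B)] Let $\mathcal M$ be a linear system with base points but no fixed components on a $\mathbb Q$-factorial terminal 3-fold, and let $\kappa$ be its canonical threshold. Then some terminal divisorial contraction onto the 3-fold is crepant for $K+\kappa\mathcal M$~\cite[Proposition 2.10]{Cor95}.
\item[(C)] Let $w$ be the exceptional divisor of a terminal divisorial contraction to the cDV point $P\in X$, and let $a=a(w,X)$. Then there is $g\in\fm$ with $w(g)=a$ such that $\{g=0\}$ is DuVal~\cite{Ka03,Ka05}.
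\item[(D)] In (C), suppose that $w(\fm)\ge2$. Then $a=2$, and the contraction is of type e5 or e9~\cite{Ka03,Ka05}. These types are described in~\cite{Yam18}. In type e5, the space $\fm/\{w\ge3\}$ has dimension $2$. In type e9, the contraction is the blow up with weights $(7,5,3,2)$ of a hypersurface $x_1^2=\Psi(x_2,x_3,x_4)$, where $\Psi$ has weighted order $14$ and contains $x_4^7$.
\end{enumerate}

We also use inversion of adjunction~\cite[Theorem 5.50]{KM98}: a normal Gorenstein 3-fold and a DuVal Cartier divisor on it form a canonical pair near that divisor.

Suppose that $h$ is equimultiple of order $n$. If a linear form $\ell(y,t)$ does not divide $N_h$, then
\begin{equation}\label{length}
\dim_\CC R/(\ell,h,z)=n,
\end{equation}
since this dimension is the order of $N(h)$ on the line $\ell=z=0$. By semicontinuity, $\dim_\CC R/(s,h,z)\le n$ for the equation $s$ of $S$. So Lemma~\ref{construct} applies to both $(\ell,h)$ and $(s,h)$, and the extraction exists.

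In the next three lemmas $S$ is not DuVal and $h$ is equimultiple of order $n$. Let $\phi$ be the restriction of $h/z^n$ to $F=\{x^2=C_0\}$. It is a nonzero polynomial function, and
\begin{equation}\label{phi}
\phi(x,y,t)\,\phi(-x,y,t)=N_h(y,t).
\end{equation}
A \emph{bad center} is a subvariety of $F$ that is the center of a divisor $w$, exceptional over $X_1$, with $a(w,X_1)\le0$.

\begin{lemma}\label{test}
$Y$ is canonical if and only if $\phi$ does not vanish identically on any bad center.
\end{lemma}

\begin{proof}
Suppose that $\phi$ vanishes on the bad center of $w$. Then $w(h)>nw(z)$ and $w(I)\ge2w(z)$. By~\eqref{KX1} we have $a(w,X)\le w(z)$. Hence $a(w,Y)<0$ by~\eqref{disc}.

Conversely, suppose that $a(w_0,Y)<0$ for some $w_0$ with center $P$. Put $\mathfrak b=(h)+I^n+\fm^M$ with $M$ large. Then $a(w_0,X)<w_0(\mathfrak b)/n$, so the canonical threshold of $\mathfrak b$ is less than $1/n$. By~\cite[Theorem 3.3]{BN16}, the germ $X$ has a factorial algebraic model. On that model the $\fm$-primary ideal $\mathfrak b$ defines a linear system with base locus $P$. So (B) gives a terminal divisorial contraction to $P$ whose exceptional divisor $w$ satisfies
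\begin{equation}\label{bad}
w(I)>a,\qquad w(h)>na,\qquad\text{where }a=a(w,X).
\end{equation}
Take $g$ as in (C). The pair $(X,\{g=0\})$ is canonical, so $v(g)\le a(v,X)=1$. Since $v(I)=2$, the function $g$ is a unit times $z$ modulo $I$. As $w(g)=a<w(I)$, we get $w(\fm)=w(z)=a$.

\smallskip
\textit{Claim:} $a=1$.
\smallskip

If not, (D) applies. The space $\fm/\{w\ge3\}$ is spanned by $z$, so the contraction is of type e9 and
\[
I+\fm^2=\{w\ge3\}=(x_1,x_2,x_3,x_4^2).
\]
Thus $x_4$ is a parameter on $\Gamma$, and on $\Gamma$ we have $x_2=\alpha(x_4)$ and $x_3=\beta(x_4)$, with $\alpha,\beta$ of order at least $2$. Let $\alpha_2,\beta_2$ be their coefficients of $x_4^2$. If $\alpha_2=0$, every monomial of $\Psi$ other than $x_4^7$ has order greater than $7$ on $\Gamma$. Then $\Psi|_\Gamma$ has order $7$, which is impossible for a square. So $\alpha_2\ne0$.

The coordinates $(x_1,\,x_2-\alpha,\,x_3-\beta,\,x_4)$ are of the form~\eqref{eq}, and being equimultiple does not depend on coordinates. Take the norm of $h$ in these coordinates. By Lemma~\ref{norm}, its initial form for the weights $(2,2,1)$ is
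\[
N_h(x_2-\alpha_2x_4^2,\ x_3-\beta_2x_4^2).
\]
This is not divisible by $x_2$, because $\alpha_2\ne0$. So $N(h)$ contains a monomial $x_3^jx_4^{2n-2j}$. The valuation $w$ is monomial in $x_2,x_3,x_4$ and invariant under $x_1\mapsto-x_1$. Hence $2w(h)=w(N(h))\le4n$. This contradicts~\eqref{bad} and proves the claim.

\smallskip
Now $w(z)=1$ and $w(y),w(t)\ge2$, and therefore $w(x)\ge3$. So $w$ has a center $Z\subset F$ on $X_1$, and $a(w,X_1)=0$ by~\eqref{KX1}. By~\eqref{bad}, $\phi$ vanishes on $Z$. In particular $Z\ne F$, and $Z$ is a bad center.
\end{proof}

\begin{lemma}\label{centers}
The bad centers are the following.
\begin{enumerate}
\item The lines $\Lambda_L=\{x=z=L=0\}$, where $L(y,t)$ is a polynomial of degree one such that $L^2\mid C_0$ and $L\mid C_1$.
\item The points of $F$ at which $X_1$ is neither smooth nor cDV.
\end{enumerate}
A point as in \textup{(2)} lies on a line as in \textup{(1)} with $L(0,0)=0$.
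\end{lemma}

\begin{proof}
A curve in $F$ is a bad center exactly when $X_1$ is singular along it. On $F$, the singular locus of $X_1$ is given by $x=C_0=\partial_yC_0=\partial_tC_0=C_1=0$. Since $C_0$ is a cubic, this gives (1). A smooth or cDV point is not a bad center, by inversion of adjunction.

Consider a point as in (2), and translate $y,t$ so that it is the origin. There $\Phi^*$ has multiplicity $3$ and its cubic term is a cube, since otherwise the point would be smooth, $cA$ or $cD$. Hence $C_0=L^3$, and the cubic term is $(L+\alpha z)^3$ for a constant $\alpha$. Take $y'=L+\alpha z$ and $z$ as coordinates, together with a linear form $t'$ in $y,t$ independent of $L$. Since the point is not $cE$, the function $\Phi^*$ has weight $6$ for the weights $(2,1,1)$ on $(y',t',z)$. The blow up with weights $(3,2,1,1)$ then gives a divisor of discrepancy $0$, so the point is a bad center. The part of $\Phi^*|_{y'=0}$ that is linear in $z$ is $zC_1|_{L=0}$. It has degree at most $4$, so it vanishes. Thus $L\mid C_1$.

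Return to the original coordinates, and suppose that $L(0,0)\ne0$. The transform of $\Gamma$ then meets $F$ at a point $p$ with $x\ne0$. There $y,t,z$ are local coordinates on $X_1$, so $\phi$ vanishes to order at least $n$ at $p$. Over a general line through the origin of the $(y,t)$-plane, $F$ is the cuspidal cubic $L=\sigma^2$, $x=\sigma^3$. The point $p$ is $\sigma=\sigma_0\ne0$. By~\eqref{phi}, $\phi$ restricts to a polynomial of degree $n$ in $\sigma$, hence to a nonzero multiple of $(\sigma-\sigma_0)^n$. This does not lie in $\CC[\sigma^2,\sigma^3]$, a contradiction.
\end{proof}

\begin{lemma}\label{criterion}
If there is no degenerate form, then $Y$ is canonical. If $\ell$ is degenerate, then $Y$ is canonical if and only if $\ell\nmid N_h$ and the origin is a cDV point of $X_1$. In that case $r=2$.
\end{lemma}

\begin{proof}
On a line $\Lambda_L$ we have $\phi^2=N_h$ by~\eqref{phi}. If $L(0,0)\ne0$, the homogeneous form $N_h$ does not vanish identically on this line. The lines with $L(0,0)=0$ are those given by a degenerate form $\ell$. On such a line $\phi$ vanishes identically if $\ell\mid N_h$, and exactly at the origin otherwise. So the first two statements follow from Lemmas~\ref{test} and~\ref{centers}.

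Suppose that $\ell$ is degenerate and $Y$ is canonical. By~\eqref{length}, Lemma~\ref{flat} applies with $g=\ell$. It gives, for $b\in R$,
\begin{equation}\label{divide}
\ell b\in(z)+I^{(k+1)}\ \Longrightarrow\ b\in(z)+I^{(k)}.
\end{equation}
Indeed, suppose that $\ell b\equiv zb'$ modulo $I^{(k+1)}$. By that lemma, $b'\equiv\ell b''$ for some $b''$. Then $\nu(b-zb'')\ge k$, because $\nu(\ell)=1$.

Assume that $r\ne2$. Then $x\in(z)+I^{(2)}$ by Proposition~\ref{compute}, and the equation of $X$ shows that $c\in(z)+I^{(4)}$. Write $c=\ell^2\ell'$. Applying~\eqref{divide} twice gives $\ell'\in(z)+I^{(2)}$. By~\eqref{equi}, an element of $I^{(2)}$ congruent to $\ell'$ modulo $z$ is equimultiple of order $2$. This is a contradiction.
\end{proof}

\textit{Step 1: the conditions are sufficient.} In each of (a), (b) and (c) the number $r$ is finite, so the extraction exists. In (a) the pair $(X,S)$ is canonical and $K_Y+S_Y=f^*(K_X+S)$, so $Y$ is canonical. In (b) and (c) apply Lemma~\ref{criterion}. In (c) we choose $h$ with $N_h=\lambda^2$.

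\smallskip
\textit{Step 2: the index.} From now on suppose that a canonical extraction exists. If $S$ is DuVal, then $r\le3$. If not, then $a(v,X)=1$, and~\eqref{disc0} gives $v(I^{(n)})\le n$ for sufficiently divisible $n$. By~\eqref{key}, $r$ is finite and $a(v,Y)=0$.

In either case fix an equimultiple $h$ of order $r$. By Lemma~\ref{construct}, $S_Y=\dv(s)-E$ is finite and birational over the normal surface $S$. This proves (1). The divisor $E$ is Cartier away from $S_Y$ and over $X\setminus P$, hence away from $Q$. Its index $\rho$ at $Q$ divides $r$.

The curve $s=z=0$ is an ordinary cusp, with local ring $\CC\{\tau^2,\tau^3\}$. Let $\fj_k$ be the image of $I^{(k)}$ in this ring. By Lemma~\ref{flat}, we have $I^{(k)}\sheaf_S=\sheaf_S(-k\Gamma)$, and $\fj_k$ has colength $k$. If $\fj_k$ is principal, a generator lifts to some $h'\in I^{(k)}$ with $\dim_\CC R/(s,h',z)=k$. Such an $h'$ is equimultiple, so $k\ge r$. Now $\rho\Gamma$ is Cartier on $S_Y\cong S$, so $\fj_\rho$ is principal. Hence $\rho=r$, which proves (2).

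\smallskip
\textit{Step 3: the conditions are necessary.} Suppose that $S$ is not DuVal. Then $v(S_Y)=v(s)-v(E)=1$, so the center of $v$ on $Y$ is $Q$. This proves (4). By (A) and (2), $r\le6$. If there is no degenerate form, (b) holds. Otherwise Lemma~\ref{criterion} gives $r=2$. Applying it again with $N_h=\lambda^2$ gives (c).

\smallskip
\textit{Step 4: the weights.} Consider a proper nonzero ideal of $\CC\{\tau^2,\tau^3\}$, and let $d$ be the least order of its elements. It contains a principal ideal of colength $d$, and it lies in $\tau^d\CC\{\tau\}$, which has colength $d-1$. So it equals one of the two. By Step 2 and a count of colengths,
\[
\fj_k=\tau^{k+1}\CC\{\tau\}\quad(1\le k<r),\qquad \fj_{k+r}=h\,\fj_k\quad(k\ge0).
\]
If $r=2$, choose $e_1\in I$ with image $\tau^3$. If $r\ge3$, choose $e_i\in I^{(i)}$ with image $\tau^{i+1}$ for $1\le i\le r-2$. Give $z,s,e_i,h$ the weights $0,1,i,r$. Let $I_k\subset I^{(k)}$ be the ideal generated by the monomials in these functions of weight at least $k$.

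The image of $h$ has order $r$ in $\tau$. For $r\ge3$, the monomial $e_1e_{r-2}$ has weight $r-1$, and its image has order $r+1$. So for $1\le k<r$ the image of $I_k$ contains elements of orders $k+1$ and $k+2$, and these generate $\fj_k$. Hence $I_k$ maps onto $\fj_k$ for every $k$. Lemma~\ref{flat} gives $I^{(k)}\cap(s,z)=sI^{(k-1)}+zI^{(k)}$. Induction on $k$ and Nakayama's lemma now give $I_k=I^{(k)}$. In particular $z,s,e_i,h$ generate $\fm$, and (3) follows.

The last statement of the theorem is Example~\ref{all}. \qed

\section{Curves without an extraction.}

\begin{theorem}\label{none}
\begin{enumerate}
\item For each of the types $cD_k$ $(k\ge4)$, $cE_6$, $cE_7$ and $cE_8$, there are an isolated singularity $P\in X$ of that type and a smooth curve through $P$ that has no extraction.
\item On the isolated $cD_6$ singularity $x^2=(t+z^2)y^2+t^5-z^{10}$, consider the smooth curves
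\[
\Gamma_q=\Bigl\{t=0,\quad y=\tfrac{q+q^{-1}}2\,z^4,\quad x=\tfrac{q-q^{-1}}2\,z^5\Bigr\},\qquad q\in\CC^*.
\]
The curve $\Gamma_q$ has an extraction if and only if $q$ is a root of unity. In that case the extraction is log canonical.
\end{enumerate}
\end{theorem}

The list in (1) is optimal. At a $cA_n$ point $S$ is DuVal, so the extraction exists by~\cite{Tzi03}.

Both parts rest on one obstruction. Let $X=\{G=0\}$ be an isolated cDV singularity containing the $z$-axis $\Gamma$. Give $x,y,t,z$ positive integer weights $a_1,a_2,a_3,1$. Let $G_0$ be the initial form of $G$, of weight $d$. Let $u$ be a weighted homogeneous polynomial of weight $b$ such that $(G_0,u)$ is a prime ideal of height two. Put
\[
\Delta=\{G_0=u=0\}\ \subset\ \Sigma=\{G_0=0\}\ \subset\ \mathbb P(a_1,a_2,a_3,1).
\]
The curve $\Delta$ has degree $\delta=bd/(a_1a_2a_3)$. Let $p=(0:0:0:1)$.

\begin{lemma}\label{obstruction}
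Suppose that $\Sigma$ is smooth at $p$ and that $e=\mult_p\Delta\ge1$. Suppose also that $u\in I^{(e)}$ and $b\delta\le e^2$, and put $\theta=e/\delta$. If $\Gamma$ has an extraction, then for sufficiently divisible $n$ there is a weighted homogeneous polynomial $g_0$ of weight $n\theta$ with the following property. On the normalization of $\Delta$, its divisor of zeros is $n$ times the divisor defined by the maximal ideal of $p$.
\end{lemma}

\begin{proof}
The weighted blow up of $X$ is normal, with integral exceptional divisor $\Sigma$. The transform of $\Gamma$ meets $\Sigma$ transversally at $p$, and so $\nu(u)=e$. Let $W$ be the blow up of this transform, with exceptional divisor $E_W$. The transform $\Sigma_W$ of $\Sigma$ is the blow up of $\Sigma$ at $p$. Let $\varepsilon\subset\Sigma_W$ be the exceptional curve, $\Delta_W$ the transform of $\Delta$, and $\mathcal H$ the pull back of $\sheaf_\Sigma(1)$.

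Put $L=-\theta\Sigma_W-E_W$. Then
\[
L|_{\Sigma_W}\equiv\theta\mathcal H-\varepsilon\equiv\tfrac1e\Delta_W+\bigl(\theta-\tfrac be\bigr)\mathcal H,
\qquad L\cdot\Delta_W=\theta\delta-e=0 .
\]
Since $\theta\ge b/e$, the divisor $L$ is nef on $\Sigma_W$. It is positive on the other fibers of $E_W$, so it is nef over $X$.

Let $D=\{u=0\}\subset X$. Its associated graded ring for our weights is the domain $\CC[x,y,t,z]/(G_0,u)$, so $D$ is integral. Its transform in $W$ meets $\Sigma_W$ exactly in $\Delta_W$.

Take a common resolution $\mu_1\colon V\to W$, $\mu_2\colon V\to Y$ such that both maps are isomorphisms over $X\setminus P$. The divisor $M=-\mu_2^*E-\mu_1^*L$ lies over $P$, so it is $\mu_2$-exceptional. Also $-M$ is $\mu_2$-nef. By the negativity lemma, $M\ge0$.

Let $\hat D$ be a resolution of the transform of $D$ in $V$. Each curve of $\hat D$ over $P$ maps into $\Delta_W$, so $\mu_1^*L$ has degree zero on it. Thus $M|_{\hat D}$ is effective, is supported on these curves, and has nonnegative degree on each of them. Their intersection matrix is negative definite, so $M|_{\hat D}=0$. Hence $\mu_2^*E$ also has degree zero on these curves. As $-E$ is $f$-ample, the transform of $D$ in $Y$ has only finitely many points over $P$.

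Choose $g\in I^{(n)}$ that generates $\sheaf_Y(-nE)$ at these points. On $\hat D$ we have
\[
\dv(g)=n\mu_2^*E=\mu_1^*(nE_W+n\theta\Sigma_W).
\]
Represent $g|_D$ by a power series $g'$ whose initial form $g_0$ is not in $(G_0,u)$, and let $j$ be the weight of $g_0$. The divisor $\dv(g')-j\Sigma_W$ on $W$ does not contain $\Delta_W$, and it cuts out the zeros of $g_0$ on $\Delta_W$. Its pull back to $\hat D$ is $\mu_1^*(nE_W+(n\theta-j)\Sigma_W)$. Therefore $j=n\theta$, and on the normalization of $\Delta$ the divisor of $g_0$ is the pull back of $n\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{none}]
(1) Put $\zeta=z^m$ and $u=\zeta^6x+y^2$. Consider the following equations and weights.
\[
\begin{array}{l|l|l}
 & G & (a_1,a_2,a_3)\\ \hline
cD_k & \bigl[x^2+yt^2+\zeta t^3+\zeta^8u\bigr]+y^{k-1} & m(14,10,9)\\[2pt]
cE_k & \bigl[x^2+\zeta yt^2+\zeta^2t^3+\zeta^{10}u\bigr]+y^3+\epsilon_k & m(16,11,10)
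\end{array}
\]
Here $\epsilon_6=t^4$, $\epsilon_7=yt^3$ and $\epsilon_8=t^5$. Add $\alpha y^N+\beta t^N$ to $G$, with $\alpha,\beta$ general. On $G=y=t=0$ the derivative $\partial_xG$ vanishes only at the origin, so the singularity is isolated by Bertini's theorem. For large $m$ and $N$ its general hyperplane section has the stated type, by finite determinacy.

The initial form $G_0$ is the expression in brackets, and $\Sigma$ is smooth at $p$. The ideal $(G_0,u,z)$ has height three, so $z$ is not a zero divisor modulo $(G_0,u)$. In the chart $z=1$ the curve $\Delta$ is
\[
x=-y^2,\qquad y^4+yt^2+t^3=0 .
\]
This curve is integral, so $(G_0,u)$ is prime. It has multiplicity $e=3$ at $p$. Its normalization is the affine line with coordinate $\sigma$, where
\[
y=-\sigma^2(1+\sigma),\qquad t=\sigma y,\qquad x=-y^2 .
\]
On this line the maximal ideal of $p$ is generated by $y$.

The equation of $X$ gives $\nu(u)\ge2$, hence $\nu(x)\ge2$, and then $\nu(u)\ge3$. We have $d=2a_1$ and $b=2a_2$. So $\delta=4/a_3$, $b\delta=8a_2/a_3<9$ and $\theta=3a_3/4$.

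Suppose that the extraction exists, and apply Lemma~\ref{obstruction} with $n=4j$. We obtain $g_0$ of weight $3ja_3$ that has the same zeros as $y^{4j}$ on the $\sigma$-line. After scaling, $g_0=(t^3+yt^2)^j$ there. Then $g_0-t^{3j}$ has weight $3ja_3$, and its degree in $\sigma$ is exactly $12j-1$.

Since $(G_0,u,t,z)=(x^2,y^2,t,z)$, the ring $\CC[x,y,t,z]/(G_0,u)$ is generated by $1,y,x,xy$ as a $\CC[t,z]$-module. So on $z=1$ the function $g_0-t^{3j}$ is a linear combination of monomials
\[
t^i,\quad yt^i,\quad xt^i,\quad xyt^i
\]
of weight at most $3ja_3$. Their degrees in $\sigma$ are $4i$, $4i+3$, $4i+6$ and $4i+9$, and these are all distinct. The only one of degree $12j-1$ is $yt^{3j-1}$. Its weight is $3ja_3+a_2-a_3>3ja_3$, a contradiction.

\smallskip
(2) The equation is homogeneous of weight $10$ for the weights $(5,4,2,1)$. A homogeneous change of coordinates makes $\Gamma_q$ the $z$-axis. Take $u=t$. In the original coordinates, $\Delta\cap\{z=1\}$ is the conic
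\[
y=(\sigma+\sigma^{-1})/2,\qquad x=(\sigma-\sigma^{-1})/2,
\]
and $p$ is the point $\sigma=q$. So Lemma~\ref{obstruction} applies with $e=1$, $b=2$, $\delta=1/2$ and $\theta=2$.

Let $V_i$ be the part of weight $2i$ of the graded ring of $X$, viewed as a space of functions on $z=1$. The space $U_i=V_i/tV_{i-1}$ has as a basis the $y^l$ with $4l\le2i$ and the $xy^l$ with $4l+5\le2i$. Thus $U_{2j+1}$ consists of all Laurent polynomials in $\sigma$ with exponents in $[-j,j]$. The space $U_{2j}$ consists of those in which $\sigma^j$ and $\sigma^{-j}$ have equal coefficients. In particular $\dim U_i=i$ for $i\ge1$.

It follows that the map $U_i\to\sheaf_{\Delta,p}/\fm_p^i$ is bijective unless $i=2j$ and $q^{2j}=1$. In that case its kernel is spanned by $\sigma^{-j}(\sigma-q)^{2j}$. If $q$ is not a root of unity, Lemma~\ref{obstruction} therefore shows that there is no extraction.

Now let $q$ be a root of unity, and let $n$ be the least positive even integer with $q^n=1$. By induction on $i$, the map $V_i\to\sheaf_{\Sigma,p}/\fm_p^i$ is onto for $i<n$. Lift $\sigma^{-n/2}(\sigma-q)^n$ to an element of $V_n$. The lift lies in $(t)+\fm_p^n$, so we can correct it by an element of $tV_{n-1}$ to obtain $h\in V_n\cap\fm_p^n$. By homogeneity $h\in I^{(n)}$. Modulo $(t,z)$, the function $h$ is a nonzero multiple of $y^{n/2}$. So
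\[
R/(t,h,z)=\CC[x,y]/(x^2,y^{n/2})
\]
has dimension $n$, and the extraction exists by Lemma~\ref{construct}.

Finally, the normalization of $D=\{t=0\}$ is the toric surface $(y-x')(y+x')=z^8$, where $x'=x/z$. Its conductor is the toric boundary $z=0$. By inversion of adjunction~\cite{Ka07}, the pair $(X,D)$ is log canonical. The transform $D_Y$ satisfies $K_Y+D_Y=f^*(K_X+D)$, so $Y$ is log canonical.
\end{proof}

\begin{example}
For $cD_4$ one may take $m=1$ and add no further terms:
\[
X=\{x^2+y^3+yt^2+zt^3+z^8y^2+z^{14}x=0\}.
\]
The section $z=0$ is of type $D_4$. The curve $\partial_xG=\partial_yG=\partial_tG=0$ has three branches, and on them $\partial_zG$ has leading terms $-7z^{27}$, $\tfrac{32}{9}z^{23}$ and $182z^{27}$. So the singularity is isolated, and the proof above shows that the $z$-axis has no extraction.
\end{example}

\end{document}
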